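\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\centerline{\large\bf FIVE-CORRESPONDENCE-COLORING GRAPHS ON SURFACES.}
\smallskip
\centerline{\large\bf A LINEAR BOUND FOR CRITICAL GRAPHS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\medskip

\noindent
Let $G$ be a graph drawn in a surface of Euler genus $g$, with a correspondence assignment in which all but $s$ vertices have lists of size at least five. We prove that if $G$ has no coloring, then some subgraph on $O(g+s)$ vertices has none. In particular, each surface carries only finitely many graphs that are critical for $5$-correspondence coloring, and distant precolored vertices and distant crossings do not obstruct such colorings in the plane. For list coloring the linear bound is due to Postle and Thomas. For correspondence coloring Postle and Smith-Roberge bounded the critical graphs in a disk. We settle the remaining case of a cylinder, and so show that the critical graphs form a strongly hyperbolic family.

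\section{Introduction}

Graphs are finite and simple. A \emph{correspondence assignment} for a graph $G$ gives each vertex $v$ a non-empty list $L(v)$ of colors, and each edge $uv$ a matching between $L(u)$ and $L(v)$. We say that two matched colors \emph{kill} each other. A \emph{coloring} chooses a color from every list so that no chosen color kills another. This notion is due to Dvo\v r\'ak and Postle~\cite{DP}. It is also called DP-coloring, and it includes list coloring and group coloring. Dvo\v r\'ak and Postle observed that Thomassen's proof~\cite{Th94} of planar $5$-choosability gives the following.

\begin{thm}\label{Thom}
Let $G$ be a plane graph with a correspondence assignment, and let $R$ be a path with at most two vertices on the boundary of the outer face. If the other vertices on that boundary have at least three colors and the remaining vertices have at least five, then every coloring of $R$ extends to $G$.
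\end{thm}

What happens on other surfaces? Thomassen~\cite{Th97} showed that each surface has only finitely many $6$-critical graphs. Postle and Thomas~\cite{Pos,PTH} extended this to lists, with a bound linear in the genus. They reduced the problem to two statements about minimal non-colorable graphs. The first, \emph{hyperbolicity}, bounds the number of vertices in a disk linearly in the length of its boundary. The second, \emph{strong hyperbolicity}, bounds the number of vertices in a cylinder between two cycles of bounded length. Their theorems on two short lists~\cite{PT1,PT3} are steps toward the second statement. The proofs compare lists at different vertices, which cannot be done in correspondence coloring.

Postle and Smith-Roberge~\cite{PSR} proved hyperbolicity for correspondence coloring. This handles graphs without short non-contractible cycles, but it does not bound the size of critical graphs. Our main result does.

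\begin{thm}\label{main}
There is a constant $\gamma$ with the following property. Let $G$ be embedded in a surface of Euler genus $g$, let $S\subseteq V(G)$, and consider a correspondence assignment with $|L(v)|\ge5$ for all $v\notin S$. If $G$ has no coloring, then some subgraph with at most $\gamma(g+|S|)$ vertices has no coloring.
\end{thm}

Disjoint copies of $K_6$, joined by Haj\'os' construction, show that the linear dependence on $g$ is necessary.

\begin{cor}\label{finite}
For every surface there is a finite set of graphs such that a graph in that surface is $5$-correspondence-colorable if and only if it has no subgraph in the set.
\end{cor}

The next corollary extends theorems of Dvo\v r\'ak, Lidick\'y and Mohar~\cite{DLM}, and of the same authors with Postle~\cite{DLMP}. The latter answered a question of Albertson. Distances to a crossing are measured to the ends of its two edges.

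\begin{cor}\label{far}
There is a constant $d$ with the following property. Let $G$ be drawn in the plane, possibly with crossings, and let every vertex outside a set $Z$ have at least five colors. If the crossings and the vertices of $Z$ are pairwise at distance at least $d$, then $G$ has a coloring.
\end{cor}

Call a non-empty set $X\subseteq V(G)$ \emph{deletable} if the following holds for every correspondence assignment with lists of size five: every choice of colors outside $X$, proper or not, extends to $X$ without a conflict on an edge meeting $X$. Most of the paper is devoted to the next theorem.

\begin{thm}\label{cyl}
For every $k$ there is $D=O(k^2)$ with the following property. Every triangulation of a cylinder whose boundary cycles $C_1,C_2$ have length at most $k$ and are at distance at least $D$ has a deletable set disjoint from $C_1\cup C_2$.
\end{thm}

Its proof uses no earlier result other than Theorem~\ref{Thom}. We cut the cylinder open by coloring a shortest path, so that its neighbors keep three colors. The difficulty lies at the two ends of the path. In Section~\ref{sec:necks} we gain one spare color near each end. In Section~\ref{sec:path} we use it to start the path at the cost of a single list of size two. In Section~\ref{sec:heads} we move that list until it disappears, and in Section~\ref{sec:proofs} we join the two ends.

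Cutting along a suitably colored shortest path is a standard idea~\cite{AHL,DLMP,Pos}. What we call sparing is the saving operation of Bernshteyn and Lee~\cite{BL}. Lemma~\ref{short} is a correspondence version of part of a theorem of B\"ohme, Mohar and Stiebitz~\cite{BMS}, and list versions of statements like Lemma~\ref{link} appear in work of Nevin~\cite{Nev}.

\section{Canvases}

A \emph{canvas} is a plane graph with a correspondence assignment in which, unless we say otherwise, the vertices on the outer face have at least three colors and the others have five. When we apply Theorem~\ref{Thom} we call $R$ the \emph{root}.

When a vertex is colored, the colors it kills are removed from the lists of its neighbors. A vertex is \emph{rich} if it has at least four colors and \emph{poor} if it has three. If $v$ has more colors than a neighbor $u$, then some color of $v$ kills no color of $u$. We say that this color \emph{spares} $u$. A coloring of an edge \emph{fails} if it does not extend to the canvas.

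\begin{lem}\label{fan}
Let $xwy$ be a path on the outer boundary of a canvas, with arbitrary lists at $x,w,y$. Fix a color of $w$ and a set $X$ of colors of $x$ that it does not kill. Call a remaining color of $y$ bad if no coloring uses it together with the color of $w$ and a color in $X$. If $X\ne\emptyset$, then at most one color is bad. If $|X|\ge2$, then none is.
\end{lem}
\begin{proof}
Add dummy colors killed by $w$ if necessary. Two bad colors would contradict Theorem~\ref{Thom} with root $xw$. The second statement is Theorem~\ref{Thom} with root $wy$.
\end{proof}

We use this lemma in two ways. If $x$ has two colors, we call a color of $w$ \emph{safe} if it spares $x$, and \emph{dangerous} otherwise.
\begin{itemize}
\item[(F1)] If $x$ has two colors, then at most two colorings of $wy$ fail, and they use distinct dangerous colors.
\item[(F2)] Suppose that $x$ has three colors and we forbid some colorings of $xw$, with distinct colors at $w$. Then each of them causes at most one coloring of $wy$ to fail, and that coloring has the same color at $w$.
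\end{itemize}

\begin{lem}\label{short}
Let $H$ be a canvas with outer cycle $C$, and assign colors to $C$ arbitrarily. The assignment extends to the interior if
\begin{itemize}
\item[(a)] $|C|\le5$ and no interior vertex has five neighbors in $C$, or
\item[(b)] $|C|=6$, no interior vertex has four or more neighbors in $C$, and no three pairwise adjacent interior vertices have three each.
\end{itemize}
\end{lem}
\begin{proof}
We use induction. Let $v$ be an interior vertex with the most neighbors in $C$. By Theorem~\ref{Thom} we may assume that it has at least three. In (a), color $v$ and apply (a) to the resulting regions. A region of length five arises only if $v$ has three neighbors in $C$, and then no vertex inside is adjacent to its whole boundary.

The same argument proves (b) unless $v$ creates a region bounded by a $6$-cycle $C'$. If some $w$ inside $C'$ has four neighbors in $C'$, color $v$ and $w$ and apply (a). A vertex adjacent to all of a new $5$-cycle would form an excluded triple with $v$ and $w$.

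By induction we may therefore assume that pairwise adjacent vertices $w_1,w_2,w_3$ have three neighbors each in $C'$. Together with $C'$ they triangulate its disk. By hypothesis and planarity we may assume that $v$ is adjacent to $w_1$ but not to $w_3$. Keep two colors of $w_3$. Before $v$ is colored, $w_1$ has three colors, so one of them spares $w_3$. Give it to $w_1$, then color $v,w_2,w_3$ in this order, and apply (a).
\end{proof}

The next lemma moves a list of size two past rich vertices. A \emph{near-triangulation} is a $2$-connected plane graph whose bounded faces are triangles.

\begin{lem}\label{move}
Let $H$ be a near-triangulation and a canvas. Let its outer cycle consist of a path $T$ from $g$ to $b$, a disjoint path $U$ from $c$ to $a\ne c$, and the edges $gc$ and $ba$. Let $c$ have only two colors, and let every vertex of $T-b$ with a neighbor in $U$ be rich. Then either at most two colorings of $ba$ fail, or all failing colorings have the same color at $a$.
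\end{lem}
\begin{proof}
We use induction. If a chord has both ends in $T$, has both ends in $U$, or joins $c$ to $T$, then we can remove the disk it cuts off, by Theorem~\ref{Thom}. So assume there is no such chord. If $g=b$, apply (F1). Otherwise let $y$ be the last neighbor of $g$ on $U$.

Suppose that $y$ has a neighbor $g'$ in $T-g$. Delete a dangerous color of $g$. By (F1) and (F2), at most one coloring of $yg'$ fails in the part that this edge cuts off. If $g'\ne b$, delete its color from $g'$, and then nothing fails. If $g'=b$, then at most one coloring of $ba$ fails, by (F2).

Otherwise $y\ne a$. Color $y$, using when $y\neq c$ a color that lies in no failing coloring of $gy$ in the disk cut off by $gy$. Remove $y$ and that disk. Now $g$ has three colors and no neighbor in $U$. The successor $y^+$ of $y$ on $U$ has lost at most one color, and the interior neighbors of $y$ are rich. If $y^+=a$, then Theorem~\ref{Thom} gives the second outcome. Otherwise prepend those neighbors to $T$ and apply induction with $c=y^+$.
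\end{proof}

\begin{lem}\label{link}
Let a near-triangulation be bounded by an induced path $Q$ from $x$ to $y$ and a path $xhy$. Let the vertices of $Q-x$ have three or four colors and let all vertices off $Q$ have five. Color $x$. Each of the following can be done so that every coloring of what is left of $\{h,y\}$ extends to the whole graph.
\begin{itemize}
\item[(a)] Color $y$.
\item[(b)] Color $h$, so that $y$ loses at most one color in all.
\item[(c)] Delete at most one more color of $h$, and let $y$ lose at most one color in all.
\item[(d)] Give $y$ any color that spares its neighbor on $Q$, if that neighbor is not $x$.
\end{itemize}
\end{lem}
\begin{proof}
Part (d) is Theorem~\ref{Thom} with root $xh$, applied after removing $y$. For the rest, either one color of $y$ is excluded or at most two colorings of $hy$ fail. This follows from Lemma~\ref{short} if $Q$ is an edge. Otherwise it is Lemma~\ref{move}, where we remove $x$ and let its neighbors off $Q$ form $T$. Since $h$ has four colors left, (a), (b) and (c) follow in either case.
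\end{proof}

\section{Reductions and Necks}\label{sec:necks}

Until the proof of Theorem~\ref{cyl} is complete, $G$ is a counterexample to it with $D$ large. We think of $C_1$ as lying on the left. We may assume that all matchings are perfect. A cycle is \emph{separating} if it separates the two ends of the cylinder. Lemma~\ref{short}(a) gives:
\begin{itemize}
\item[(S)] A non-separating cycle of length at most four has no vertex in its open disk. One of length five has either none, or a single vertex adjacent to all five.
\end{itemize}

We reduce $G$ by coloring vertices, deleting colors, and \emph{discarding} sets of vertices that can be colored after everything that remains. Discarded sets are colored at the end, in reverse order. Unless we give another reason, a discarded set is cut off by an edge and is colored by Theorem~\ref{Thom} with that edge as its root. We throw away surplus colors, so that lists have exactly the sizes we guarantee. The \emph{hole} is the face of the remaining graph that contains $C_1$. All remaining vertices that have lost colors will be incident with it.

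\begin{definition}[Front]
An induced separating cycle $F$ is a \emph{front} if everything to its left is colored or discarded, its vertices have at least three colors, and the vertices to its right have five. Consider the disks bounded by a subpath of $F$ and a path $xhy$ with $h$ to the right of $F$. A maximal such disk is a \emph{link}, with \emph{hub} $h$ and \emph{nodes} $x,y$. The other vertices of the subpath are its \emph{inner} vertices.
\end{definition}

By planarity the links partition the edges of $F$ and have distinct hubs.

\begin{lem}\label{nodes}
Let $F$ be a front with $n$ poor vertices. Either $F$ can be reduced to a front with a rich node, or its nodes and hubs contain a separating cycle of length at most $n$. In the second case all nodes are poor, and the length is less than $n$ unless every link with inner vertices has exactly one poor inner vertex.
\end{lem}
\begin{proof}
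Suppose that a link has inner vertices and all are rich. Then every coloring of $xhy$ extends to it. If there is one inner vertex, this follows from (S). Otherwise remove $x,y$ and use the root $h$. Discarding the rest of the link makes $h$ a rich node.

So we may assume that all nodes are poor and that every link with inner vertices has a poor one. Replacing the subpath of each such link by $xhy$ gives the cycle.
\end{proof}

\begin{lem}\label{front}
There is a separating cycle $C$ such that every assignment of colors to $C$ can be reduced, on the right of $C$, to a front with a rich node. Both $C$ and the front are within distance $O(k^2)$ of $C_1$.
\end{lem}
\begin{proof}
Start with $C=C_1$. As long as there is a shorter separating cycle on or to the right of $C$ within distance $3k+20$, replace $C$ by it. Let $j$ be the final length. All separating cycles below lie within this distance, so they have length at least $j$. We call those of length $j$ \emph{necks}. By Lemma~\ref{nodes} it suffices to reach a front with fewer than $j$ poor vertices.

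Let $N$ be a neck that is already colored. By minimality and (S), a vertex to its right has at most three neighbors in $N$, and they are consecutive along facial triangles. If $v$ has three neighbors $a,u,b$, we can color $v$ and replace $u$ by $v$ in the neck. We call this a \emph{flip}.

If no flip is possible, the neighbors of $N$ on the right form a front $F$, because anything cut off by a chord or cutvertex would be deletable. Its poor vertices are the $j$ apexes of the edges of $N$. Suppose that Lemma~\ref{nodes} gives no rich node. Then in every link with inner vertices, the path $xhy$ and an edge of $N$ lie on a $5$-cycle around those vertices. By (S) there is only one inner vertex. Thus all of $F$ is poor, and $F$ is a neck that we can color. We call this a \emph{row move}. We index rows so that the $i$th vertex of a row is adjacent to vertices $i$ and $i+1$ of the previous one.

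Starting from $C$, make $j+14$ moves. Say that a vertex $u$ of a neck is \emph{late} if it is uncolored and has two colors, while everything else on and to the left of the neck is colored or discarded.

\smallskip
\emph{If a flip would replace a late vertex $u$ by $v$, we are done.} Indeed, $v$ is the only uncolored neighbor of $u$. So we discard $u$, and $v$ keeps three colors. Now make flips other than this one as long as possible. The path $aub$ stays on the neck. We reach a front with at most $j-1$ poor vertices, since $v$ is the apex of two edges.

A vertex $u$ brought in by a flip can be left late. It stays late during further flips, because a new vertex adjacent to $u$ has three colors and can spare $u$.

If $u$ is late before a row move to $b_0\dots b_{j-1}$, then any chosen $b_i$ can be late after it. Say $u$ is adjacent to $b_0,b_1$, which have four colors. By symmetry $i\ne1$. Color $b_1$ sparing $u$, and discard $u$. Then color $b_2,\dots,b_{j-1},b_0$ in order, omitting $b_i$. If $i\ne 0$, the successor of $b_i$ has three colors and spares it.

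We may therefore assume that all flips are consecutive and that there are at most $j$ of them. Hence there are seven consecutive row moves.

\smallskip
Suppose that $j\ge4$, and denote the first rows by $(a_i)$, $(b_i)$, $(c_i)$. Color $a_0$, then $a_2$ sparing $a_1$, then $a_3,\dots,a_{j-1}$. Color $b_1$ sparing $a_1$, and discard $a_1$. Color $b_3$ sparing $b_2$, then $b_4,\dots,b_{j-1}$. Now $b_0$ and $b_2$ have two colors each. Color $c_0$ sparing $b_0$ and $c_1$ sparing $b_2$, and discard $b_0,b_2$. The poor vertices of the resulting front are $c_2,\dots,c_{j-1}$ and the apex of $c_0c_1$, and there are $j-1$ of them.

\smallskip
Suppose that $j=3$. In a row $pxy$ we keep $p$ colored, together with a set $A$ of colorings of $xy$ that extend to the left. We require that $A$ use at most three colors at each end and avoid a perfect matching between these triples that contains all killing pairs. Initially $|A|=1$. We show that if $|A|<6$, then $|A|$ can be increased in the next row.

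Let $p',x',y'$ be the apexes of $px,xy,yp$. Color $p'$ sparing the three colors of $x$. Then $x'$ has four colors and $y'$ has three. If some color of $y$ occurs once in $A$, delete the color of $x'$ killed by its partner, and complete the matching on $yx'$. Otherwise $A$ uses at most two colors of $y$, and we delete the color of $x'$ killed by one of them. In both cases that color of $y$ gains an extension and no other color of $y$ loses one, by Lemma~\ref{fan}. We obtain more than $|A|$ colorings of $yx'$, with each color of $x'$ in at most two. Complete the matching on $x'y'$. Lemma~\ref{fan} gives at least as many colorings of $x'y'$.

After five such steps $|A|=6$. With the completed matching on $xy$, we have a front whose only poor vertices are $x$ and $y$.
\end{proof}

\section{The Path}\label{sec:path}

Apply Lemma~\ref{front} at both ends, obtaining cycles $C,C'$. Assign colors to them arbitrarily, and let $F,F'$ be the resulting fronts. We shall color everything that remains. This shows that the set of vertices strictly between $C$ and $C'$ is deletable, a contradiction.

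The \emph{level} of a vertex is its distance from $F$. Let $P=p_0p_1\dots$ be a shortest path from $F$ to $F'$. Call its sides \emph{top} and \emph{bottom}. A vertex $w\notin P$ is a \emph{top} or \emph{bottom neighbor} of $p_i$ according to the side on which the edge $p_iw$ leaves $P$. The least and greatest $i\ge1$ with $w$ adjacent to $p_i$ are denoted by $f(w)$ and $l(w)$, so $l(w)\le f(w)+2$. We call $w$ \emph{single} if $f(w)=l(w)$, and a \emph{mate at $i$} if it is adjacent to $p_{i-1},p_i,p_{i+1}$. Let $\beta_i$ be the bottom apex of the edge $p_{i-1}p_i$.

Keeping $p_{150}$ fixed, we choose the beginning of $P$ as follows. Given $p_{i-1}$ and $p_i$, turn around $p_i$ from $p_{i-1}$ through the top side, and let $p_{i+1}$ be the first neighbor that is closer to $p_{150}$. Finally, if $p_2$ has bottom neighbors of level one, replace $p_1$ by the one nearest to $p_3$ in the rotation, and adjust $p_0$. The top neighbors of the new $p_1$, and the new top neighbors of $p_2$, then lie in a closed disk between the old and the new $p_1$. Hence, within this part of $P$:
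\begin{itemize}
\item[(G1)] no bottom neighbor of $p_2$ has level one;
\item[(G2)] no top neighbor of $p_i$ is adjacent to $p_{i+2}$, for $i\ge1$;
\item[(G3)] if $w$ is adjacent to a top neighbor of $p_i$, where $i\ge3$, then $l(w)\le i+2$.
\end{itemize}
We choose the last $150$ edges symmetrically. We choose the middle part by the same turning rule, so that it satisfies (G2).

By (S), the top neighbors form a path in their natural order, and so do the bottom neighbors. Moreover, a bottom neighbor of both $p_{i-1}$ and $p_{i+1}$ is the only bottom neighbor of $p_i$.

A vertex on both paths is a \emph{pinch}. It is \emph{bottom-first} if it is a bottom neighbor of its first neighbor on $P$. Otherwise it is \emph{top-first}, and by (G2) it has just two neighbors $p_a,p_{a+1}$ on $P$.

\begin{lem}\label{start}
We can color $p_1$ and reduce so that the following holds. The hole is bounded by a cycle consisting of neighbors of $p_1$ and vertices of level one. Exactly one remaining bottom neighbor $u$ of $p_1$ has level one, and it has two colors. The other vertices of level one have at least three colors, and the rest have lost colors only to $p_1$. At most one remaining vertex of level one is adjacent to $p_2$.
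\end{lem}
\begin{proof}
In the subgraph induced by the vertices of level one, let $Z$ be the boundary of the face containing $F'$. It is an induced cycle through $p_1$. Let $u$ and $z$ be the bottom and top neighbors of $p_1$ on $Z$. Each vertex of $Z$ is either a hub or has exactly one neighbor on $F$, which is a node. Orient $F$ in the direction from $u$ through $p_1$ to $z$, and let $v$ be a rich node.

We show that $p_1$ can be colored, and everything to the left of $Z$ colored or discarded, so that $u$ loses at most three colors and every other vertex of $Z$ at most two. In each case below, the vertices not mentioned have three colors and are cut off by edges of $Z$.

Suppose that $p_1$ or $z$ is not a hub. Color $v$ sparing its predecessor on $F$. Go around $F$, applying Lemma~\ref{link}(a) to each link except the last, which is handled by (d) or is a triangle. Then one of $p_1,z$ is rich. Color $p_1$, sparing $z$ if $z$ is poor.

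So let $p_1$ be the hub of a link from $y$ to $x$, and $z$ the hub of a link from $x'$ to $y'$.

Suppose that $v$ is not on the arc from $x$ to $x'$, ends included. Color $v$ as before and apply (a) until $y$ is colored. Apply (b) to color $p_1$, so that $x$ keeps two colors. Treat the disk bounded by the path $p_1x\dots y'$ and by $p_1zy'$ as one link starting at $p_1$, and continue around $F$ as before. Then $z$ loses colors only to $p_1$ and $y'$.

Finally, let $v$ lie on that arc. Color $y$ arbitrarily, and apply (a) in the reverse direction until $y'$ is colored. Apply (b) to color $p_1$. If $v\ne x$, divide the path $p_1x\dots v$ into links as we did for $F$, but without allowing $z$ as a hub. Apply (a) to all but the last of them, and (c) to the last. In either case $v$ keeps three colors. Discard what remains of the disk bounded by $p_1x\dots y'zp_1$, with root $y'z$. Again $z$ has lost colors only to $p_1$ and $y'$.

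To finish, if $p_2$ has neighbors on $Z-p_1$, discard the disk cut off by the outermost edge to such a neighbor. By (G1), $u$ is not discarded.
\end{proof}

Our goal at each end is the following state.

\begin{definition}[Ready]
A reduction is \emph{ready at $s$} if
\begin{itemize}
\item all remaining vertices have at least three colors;
\item $p_{s+1}$ is rich and incident with the hole, and $p_{s+2},p_{s+3},\dots$ remain and have lost no colors;
\item at most one poor vertex is adjacent to $p_{s+1}$ or $p_{s+2}$;
\item no neighbor of $p_{s+3},p_{s+4},\dots$ has lost a color.
\end{itemize}
Here we disregard the reduction made at the other end.
\end{definition}

\section{Heads and Tails}\label{sec:heads}

In this section we prove:

\begin{thm}\label{ready}
The reduction of Lemma~\ref{start} can be continued to one that is ready at some $s<100$.
\end{thm}

We move the list of size two as in Lemma~\ref{move}, with the bottom neighbors of $P$ in the role of $T$. They can serve as rich vertices because we color $P$ only after deciding which color they lose.

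\subsection{Positions}

We say that the \emph{time} is $t$ when $p_1,\dots,p_t$ are colored. If the rest of $P$ were removed, the boundary of the hole would consist of an edge $cg$, a \emph{head path} starting at $c$ and eventually following the top neighbors, and a \emph{tail path} starting at $g$. The tail path consists of some vertices without neighbors on $P$, followed by bottom neighbors. We call $c$ the \emph{head} and $g$ the \emph{tail}.

We end both paths at their first common vertex $q$, which is a pinch. If there is none, statements about $q$ are to be ignored. Let $U$ be the part of the head path before $q$, without the vertices that have $f>t$.

\begin{definition}[Position]
We have a \emph{position} at time $t$ if:
\begin{itemize}
\item[(P1)] $c$ has two colors, the other vertices of the two paths have at least three, and the vertices between the paths have five;
\item[(P2)] every remaining vertex with $l>t$ has $f\ge t$ and has lost colors only to $P$, and $q$ is not a bottom neighbor of any $p_i$ with $i<t$;
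\item[(P3)] every vertex of the tail path before $q$ that has a neighbor in $U$ is rich, except possibly for one bottom neighbor $e$ of $P$. All vertices between $e$ and $q$ are rich.
\end{itemize}
A vertex adjacent to both $p_t$ and $p_{t+1}$ is \emph{pending}.
\end{definition}

To \emph{advance} to time $s$, we color $p_{t+1},\dots,p_s$ in order; nothing is done if $s\le t$ or $s$ is undefined. Each $p_i$ has four colors. It spares $\beta_i$ if that vertex is poor, and otherwise it spares its other poor neighbor, if there is one. Discarded vertices are counted here.

Thus a rich bottom neighbor before $q$ may lose one extra color and still keeps three. A top neighbor before $q$ has at most two neighbors on $P$, so it keeps two colors after one extra loss. If it is pending, it keeps three, unless $\beta_{t+1}$ has also had an extra loss.

To \emph{pass} $q$ after a neighbor of $q$ has been colored, we discard everything before $q$, with that edge as root. Then we advance to the first index at which $q$ is a bottom neighbor. If $q$ has three colors, we stop. This always happens if $q$ is bottom-first or pending. Otherwise $q$ becomes the head, and the next bottom neighbor becomes the tail.

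\subsection{The rules}

If $c$ is adjacent to $q$, color $c$ and pass $q$. Otherwise make the last neighbor of $c$ on the tail path the new tail $g$, discarding the disk cut off. Then apply the first rule below that fits. Safe and dangerous colors of $g$ refer to $c$.

Suppose that $g$ is rich. Let $y$ be its last neighbor in $U$, and let $\Delta$ be the disk cut off by $gy$. By (F1), if $y$ is poor it has a \emph{good} color, one that lies in no coloring of $gy$ failing in $\Delta$. If $y=c$, both colors are good.

\begin{itemize}
\item[(R1)] \emph{$g$ is adjacent to $q$.} Delete a dangerous color of $g$, and advance to the first index at which $q$ is a bottom neighbor. Whatever color $q$ receives, $g$ has a safe color left. Discard everything before $q$ and stop.

\item[(R2)] \emph{$y$ is rich.} If $g$ and $y$ are both pending, we say that the process \emph{jams}. Otherwise delete a dangerous color of $g$. At most one coloring of $gy$ now fails in $\Delta$; delete its color from $y$. Discard $\Delta-\{g,y\}$, advance to $l(g)$ and stop.

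\item[(R3)] \emph{$y$ is adjacent to $q$.} Give $y$ a good color and pass $q$.

\item[(R4)] \emph{The last neighbor $g'$ of $y$ on the tail path is not $g$.} Delete a dangerous color of $g$ and advance to $f(g')$. By (F1) and (F2), at most one coloring of $yg'$ fails in the part it cuts off; discard that part. If $g'$ is rich, delete the failing color from $g'$, advance to $l(g')$ and stop. Otherwise delete the failing color from $y$, which becomes the head.

\item[(R5)] \emph{Otherwise.} Let $y^+$ be the last neighbor of $y$ on the head path. Give $y$ a good color, discard the disks cut off by $gy$ and $yy^+$, and advance to $l(g)$. If $y^+$ has three colors, stop. Otherwise it becomes the head, and the interior neighbors of $y$ are prepended to the tail path.
\end{itemize}

Suppose now that $g$ is poor, so that $g=e$. Let $y$ be its last neighbor on the whole head path.

\begin{itemize}
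\item[(R6)] \emph{$y=q$.} Give $g$ a safe color and pass $q$.

\item[(R7)] \emph{$y\in U-c$, and the last neighbor $g'$ of $y$ on the tail path is neither $g$ nor $q$.} By (F1), at most two colorings of $gy$ fail in the disk it cuts off; discard that disk. If they agree at $y$, delete that color. Then stop if $y$ was rich, and otherwise make $y$ the head.

If they differ at $y$, advance to $f(g')$ and discard the part cut off by $yg'$. By (F2), at most two colorings of $yg'$ fail. If they agree at $g'$, delete that color, advance to $l(g')$ and stop. Otherwise they differ at both ends. Encode them by an \emph{imaginary} head with two colors, adjacent only to $y$ and $g'$, both of whose colors are killed by each of the two colorings.

\item[(R8)] \emph{Otherwise.} Let $w$ be the last neighbor of $g$ on the tail path. Give $g$ a safe color, discard the disks cut off by $gy$ and $gw$, and advance to $l(w)$. If $y$ has three colors, stop. Otherwise it is the head, the interior neighbors of $g$ are prepended to the tail path, and $w$ is the new $e$.
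\end{itemize}

\begin{lem}\label{valid}
A step that neither stops nor jams produces a position. If the process stops, then after a possible further advance the reduction is ready.
\end{lem}
\begin{proof}
When a vertex of either path is colored, it has no uncolored neighbor on $P$, and the disks cut off by its chords have been discarded. This gives (P1). We advance only to an index $f$ or $l$ of a bottom neighbor before $q$, or to the first bottom index of $q$. No remaining vertex has neighbors on $P$ on both sides of such an index, and (P2) follows.

For (P3), newly exposed vertices are rich. The vertex $g$ in (R5) has no further neighbor in $U$. The set $U$ grows only when time advances. When that happens, the tail path consists of newly exposed vertices, at most one bottom neighbor with an extra loss, and rich bottom neighbors.

Suppose that we stop at time $t$. A discarded vertex with an uncolored neighbor on $P$ is a top neighbor with no extra loss, so it keeps three colors however $P$ is colored. Among the remaining vertices with $l>t$, at most one, say $x$, has had an extra loss. If there is none, or if $l(x)\le t+2$, we are ready at $t$.

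Otherwise $x$ is a top neighbor before $q$, and we advance to $s=l(x)-2$. Then $x$ is still rich. If $q$ is bottom-first, then $s\le l(q)-2\le f(q)$. So the only possible poor neighbor of $p_{s+1}$ or $p_{s+2}$ is $\beta_{s+1}$, and we are ready at $s$.
\end{proof}

\subsection{Termination}

We use two observations about top neighbors that have lost colors only to $P$. First, no chord joining two top neighbors cuts off such vertices, for the disk cut off would contain a deletable set.

Second, a single top neighbor of this kind is rich and not pending, so the process stops when it reaches one. It can be skipped only by a path $cgy$. If $c$ is a top neighbor and not a pinch, this path and a subpath of $P$ enclose it in a cycle of length $4+f(y)-l(c)$. By (S):
\begin{itemize}
\item[(T)] a single top neighbor is skipped in this way only if $f(y)\ge l(c)+2$.
\end{itemize}

\begin{lem}\label{term}
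Start from a position at time at most four in which every vertex of the head path of level more than three is a top neighbor that has lost colors only to $P$. Then the process stops or jams before time $60$.
\end{lem}
\begin{proof}
Every step removes vertices, and because $P$ is a shortest path no step advances time by more than five. When time advances to $t$, the head has level at least $t-4$. So from time $10$ on, every real head is a top neighbor with exactly two neighbors on $P$. From then on, a step that advances time without stopping has a bottom neighbor as its tail. We consider only the steps with such tails.

Suppose that $n$ consecutive ones use (R8), with heads $c_i$ and tails $g_i$. Then $g_1\dots g_n$ is a path and $l(c_{i+1})>l(c_i)$. If $l(c_{i+1})=l(c_i)+1$, then $c_i$ and $c_{i+1}$ are adjacent by (T). By (S), the $4$-cycle $c_ic_{i+1}g_{i+1}g_i$ then has the chord $g_ic_{i+1}$, and (R7) would have been used. Hence
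\[
l(c_1)+2(n-1)\le l(c_n)\le l(g_n)\le f(c_1)+n+2,
\]
and so $n\le3$. After (R6) or (R7) the next tail is rich. Thus we soon reach a rich tail, and the old exception $e$ is gone.

Now time advances without a stop only in (R5). Consider such a step, at time $t$. We have $f(y)<t<l(g)$, so (G3) gives $f(y)=t-1$ and $l(g)=t+1$. Since $g$ is not adjacent to $y^+$, the vertex $y$ has an interior neighbor $h$, and $h$ has no neighbor on $P$.

Suppose that $y$ is not a pinch. Then the new head $y^+$ has $f(y^+)=t$. It has no neighbor $g'$ on the tail path that is adjacent to $p_{t+1}$. Otherwise the cycle $yy^+g'p_{t+1}g$, or the triangle $yy^+g$, would enclose $h$, contrary to (S). By (G3), either $y^+$ is adjacent to a pending pinch, or its tail is rich and not pending. All other vertices of the new $U$ are rich, so the next step stops.

Suppose that $y$ is a pinch. The vertex $g$ has no neighbor among the poor vertices after $y$, so the next advance without a stop again uses (R5). Let $y'$ be the vertex it colors, so $f(y')=t$. If $y'$ is not a pinch, the previous paragraph applies. Otherwise let $q'$ be the first pinch after $y$. By (S) and since (R3) was not used, $f(q')=t$. By (T), $yy^+q'$ is a path. Then the cycle $yy^+q'p_{t+1}g$ encloses $h$, contrary to (S).
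\end{proof}

\begin{lem}\label{jam}
If the process jams at time $t_0$, we can reach a ready reduction by time $t_0+10$.
\end{lem}
\begin{proof}
Suppose first that $g$ is adjacent to $p_{t_0+2}$. Give $g$ a safe color and discard $\Delta-\{g,y\}$. Only $y$ and $p_{t_0+1}$ become poor, and $y$ is not adjacent to $p_{t_0+2}$ by (G2). So we are ready at $t_0+1$.

Otherwise delete a dangerous color of $g$, discard $\Delta-\{g,y\}$, advance to $t=t_0+1$, and rename $y$ as $c$. We are in the following situation.
\begin{itemize}
\item[$(*)$] Both $c$ and $g$ are poor, $l(c)=l(g)=t$, one coloring of $cg$ is forbidden, and all other vertices of the two paths are rich. Every neighbor of $g$ has $l\le t+2$.
\end{itemize}
Deleting the forbidden color of $c$ turns $(*)$ into a position.

If $g$ is adjacent to $q$, we stop as in (R1), because two colors of $g$ are outside the forbidden coloring. If $c$ is adjacent to $q$, then $q$ is bottom-first or pending; we color $c$, pass $q$ and stop. If $c$ has another neighbor on the tail path, we stop as in (R4).

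Suppose that $g$ has another neighbor on the head path, and let $x$ be the first. If $f(x)=t$, then by (F2) it suffices to delete one color of $x$. If $f(x)=t+1$, then the cycle $cp_tp_{t+1}xg$ encloses a top neighbor of $p_t$. By (S) that vertex is adjacent to $g$, contrary to the choice of $x$. Otherwise all these neighbors of $g$ are single, and (R8) stops.

So assume none of this happens. Let $w$ be the last neighbor of $g$ on the tail path, and discard any disk cut off by $gw$.

\emph{Case 1: $w$ has no neighbor on the head path.} We move the short list the other way. Give $c$ a color outside the forbidden coloring and advance to $l(w)$. The successor of $c$ keeps three colors, $g$ has two, and the interior neighbors of $c$ are rich. Let $w^+$ be the last neighbor of $w$ on the tail path. Take $g$ as the head, with $U=gw$ if $w$ is rich and $U=gww^+$ otherwise. All tails are rich and have no neighbors on $P$. So within two applications of (R2) or (R5), the last vertex of $U$ absorbs the loss. Advance to its index $l$ and stop.

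\emph{Case 2: $w$ has a neighbor on the head path.} Let $x$ be the first one. Apply (R8) and continue the process. Until $x$ is reached, all tails are rich and have no neighbors on $P$. So the process stops unless $x$ is poor, and then $l(x)\le l(w)\le t+2$. By (T) it also stops if a single vertex lies between $c$ and $x$.

Thus the cycle formed by the head path from $c$ to $x$ and by $xwgc$ has length at most five. It encloses an interior neighbor of $g$. By (S) it has length five, so $l(x)=l(w)=t+2$, and it encloses one vertex $h$, adjacent to all five. The next tail is $h$. If $x=q$, then (R1) stops. Otherwise the argument of (R4) leaves one forbidden coloring of $xw$, and we are in situation $(*)$ at time $t'=t+2$.

Now every neighbor of the new tail $w$ has $l\le f(g)+4=t'+1$, as $f(g)=t-1$. Hence this last outcome cannot occur a second time.
\end{proof}

\subsection{Proof of Theorem~\ref{ready}}

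After Lemma~\ref{start} the head is $u$. It remains to deal with pinches adjacent to $p_1$.

\emph{Case 1: a bottom neighbor $q\ne u$ of $p_1$ is a top neighbor of $p_2$.} Take the last one. Apply Lemma~\ref{move} to the disk cut off by $qp_2$, with $b=q$ and $a=p_2$. Give $p_2$ a color in no failing coloring, and discard the disk.

In the other cases, color $p_2$ sparing its neighbor of level one, if there is one.

\emph{Case 2: no bottom neighbor of $p_1$ is a top neighbor of $p_3$.} Advance to $l(\beta_2)$. This gives a position with $e=\beta_2$, and Lemmas~\ref{valid}--\ref{jam} apply.

\emph{Case 3: a bottom neighbor $q$ of $p_1$ is a top neighbor of $p_3$.} Take the first one. The bottom neighbors between $u$ and $q$ are single and rich. So the rules can be applied without advancing, until they stop or a neighbor of $q$ is colored. Then discard whatever remains before $q$, with root $qp_3$.

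After Case 1 or Case 3 all remaining vertices except $q$ and $\beta_2$ are rich.

Suppose that $q$ has two colors. Then we are in Case 3, $q=\beta_2$, and a neighbor of $q$ was colored. This is the state described in Lemma~\ref{start}, with indices and levels shifted by one, and with the new $u$ adjacent to the new $p_2$. We begin again. If Case 3 recurs, then $u$ is not adjacent to the new $q$, for $up_2p_3q$ would violate (S). Since $U-u$ is rich, the first step then stops without a loss at $q$. So we begin again at most once.

We may thus assume that $q$ and $\beta_2$ have at least three colors. Discard any disk cut off by a chord at $p_3$. If at most one poor neighbor of $p_3$ remains, we are ready at $2$. Otherwise $q$ and $\beta_2$ are the two neighbors of $p_3$ on the boundary of the hole. Color $p_3$ sparing $q$. This gives a position at time $3$ with head $\beta_2$ and a rich tail path, and Lemmas~\ref{valid}--\ref{jam} apply. \qed

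\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{lem}\label{drill}
A reduction that is ready at $s$ can be made ready at $s+1$.
\end{lem}
\begin{proof}
Let $r=p_{s+1}$ and $r'=p_{s+2}$. Let $M$ consist of $r$ and the neighbors of $r'$ that have lost colors. The edges from $r'$ to $M$, continued into the hole, divide the sphere into sectors. One sector contains the rest of $P$. Call the members of $M$ on its boundary \emph{extreme}.

Suppose that a rich $m\in M$ is not extreme. Discard the other sectors, including $m$. This is valid: once $r'$ and the extreme vertices are colored, $r'$ kills one color of $m$, and each side of $r'm$ excludes at most one more by Lemma~\ref{fan}. We call this a \emph{shortcut}.

Otherwise $r$ is extreme. Color it, sparing its poor neighbor if it has one. If there is another extreme vertex, discard what is cut off by its edge to $r'$. Only that vertex can now be a poor neighbor of $r'$ or $p_{s+3}$.
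\end{proof}

\medskip\noindent{\bf Proof of Theorem~\ref{cyl}.}
By Theorem~\ref{ready} and Lemma~\ref{drill}, the reduction from either end can be continued through the middle part of $P$. All indices below are well inside that part.

Suppose that one reduction makes a shortcut with $r'=p_i$. The remaining neighbors of $p_i$ that lost colors to it are rich. Continue the other reduction until $p_i$ is its next vertex, and color $p_i$ sparing its poor neighbor. The two holes merge, and Theorem~\ref{Thom} completes the coloring.

We may therefore assume that there are no shortcuts. Then each index $i$ has at most one mate $v_i$, and each reduction simply colors $P$ vertex by vertex, sparing the mates.

Suppose that at most one of $i-1,i,i+1$ has a mate. Color $P$ from the left up to $p_{i-1}$ and from the right down to $p_{i+1}$, and then color $p_i$. At most one vertex is left with two colors, and we take it as the root in Theorem~\ref{Thom}. So we may assume that among any three consecutive indices at least two have mates.

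Say that $v_i$ has \emph{type 1} if the triangle $p_{i-1}p_iv_i$ is separating, and \emph{type 2} if $p_ip_{i+1}v_i$ is. If $v_i$ and $v_{i+1}$ both exist, then $v_i$ has one of these types. Otherwise $v_i$ would be the only bottom neighbor of $p_i$, while $v_{i+1}$ is another by (G2).

Consider a separating triangle $p_ip_{i+1}x$, with $P$ colored from the left up to $p_i$. The part to its left can be discarded with root $p_{i+1}x$, and symmetrically on the right. This has two consequences.
\begin{itemize}
\item[(i)] If $p_i$ can be given either of two colors from the left, we are done. Indeed, color $P$ from the right down to $p_{i+1}$, choose a compatible color for $p_i$, and color $x$.
\item[(ii)] If $v_i$ has type 1, then $p_i$ can be given any of four colors from the left, because $v_{i-1}$ need not be spared.
\end{itemize}
Hence we are done if two consecutive mates have type 1. By symmetry we are done if both have type 2. By (i) we are also done if $v_i$ has type 2 and $v_{i-1}$ does not exist.

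Suppose that $v_i$ has type 1 and $v_{i+1}$ has type 2. Color $P$ up to $p_{i-1}$ and down to $p_{i+2}$, and discard the parts outside the two triangles. Then color $p_i$ and $p_{i+1}$. Cutting along $p_{i-1}p_ip_{i+1}p_{i+2}$ gives a disk bounded by a $6$-cycle, in which only $v_i$ and $v_{i+1}$ have three neighbors on the boundary. Lemma~\ref{short}(b) completes the coloring.

In the remaining case no mate has type 2, and no three consecutive indices have mates. So for some $i$ there are mates at $i,i+1,i+3,i+4$, there is none at $i-1$, and $v_{i+3}$ has type 1. Color $P$ up to $p_{i-1}$. Let $p_{i+1}$ kill the same color of $v_i$ as $p_{i-1}$ does. There are three choices for $p_i$. For each of them, let $p_{i+2}$ kill the same color of $v_{i+1}$ as $p_i$ does. This gives three different colors for $p_{i+2}$, and at least two are compatible with $p_{i+1}$. Now (i) applies to the triangle $p_{i+2}p_{i+3}v_{i+3}$. \qed

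\medskip
To deduce Theorem~\ref{main} we need two known results. The first is due to Postle and Smith-Roberge~\cite{PSR}.

\begin{thm}\label{disk}
Let $G$ be a plane graph with outer cycle $C$ and a correspondence assignment with lists of size at least five. Let $H$ be a minimal subgraph such that every coloring of $C$ that extends to $H$ also extends to $G$. Then $|V(H)|\le51|V(C)|$.
\end{thm}

The second is the linear bound of Postle and Thomas~\cite[Section~7]{PTH} for strongly hyperbolic families, in the case where every ring is a single vertex.

\begin{thm}\label{hyp}
Let $\mathcal F$ be a family of embedded graphs $G$, each with a set $S$ of distinguished vertices. Assume that $\mathcal F$ is closed under cutting the surface along a curve disjoint from $G$ and capping the holes. Suppose that there are a constant $c$ and a function $\phi$ such that in every member of $\mathcal F$:
\begin{itemize}
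\item[(a)] if an open disk avoids $S$, contains a vertex, and is bounded by a closed curve that meets $G$ only in vertices and does so $n$ times, then it contains at most $c(n-1)$ vertices;
\item[(b)] if a cylinder is bounded by two disjoint cycles of length at most $k$ and its interior avoids $S$, then it contains at most $\phi(k)$ vertices.
\end{itemize}
Then there is $\gamma$ such that every member embedded in a surface of Euler genus $g$ has at most $\gamma(g+|S|)$ vertices.
\end{thm}

\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
Let $\mathcal F$ consist of all embedded graphs $G$ with a set $S$ such that, for some assignment as in the theorem, $G$ has no coloring but every proper subgraph has one. We verify the hypotheses of Theorem~\ref{hyp}. The closure condition is clear.

For (a), cut out the disk, splitting repeated boundary vertices. Replace the edges between boundary vertices by a cycle with empty matchings, and enlarge the lists on that cycle to size five. Lemma~\ref{short}(a) shows that $n\ge5$. By the minimality of $G$, the subgraph $H$ of Theorem~\ref{disk} contains every interior vertex. So there are at most $50n\le100(n-1)$ of them.

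For (b), triangulate the cylinder using edges with empty matchings. By minimality its interior contains no deletable set. By Theorem~\ref{cyl}, its boundary cycles are joined by a path of length less than $D$. Cutting along this path gives a disk with boundary of length at most $2k+2D$, and the argument for (a) applies. \qed

\medskip
Corollary~\ref{finite} is the case $S=\emptyset$.

\medskip\noindent{\bf Proof of Corollary~\ref{far}.}
Color $Z$ and the ends of all crossing edges, which is possible greedily. Reduce their lists to these colors and delete the crossing edges. The colored vertices form clusters of size at most four. Suppose that the resulting plane graph has a minimal non-colorable subgraph $H$, meeting $m$ clusters.

By Theorem~\ref{Thom} and Lemma~\ref{short}(a), $m\ge2$. Since $H$ is connected, it has at least $d/2-1$ vertices at distance less than $d/2$ from each of these clusters. Theorem~\ref{main} gives $m(d/2-1)\le4\gamma m$, which is false for $d>8\gamma+2$. \qed

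\begin{thebibliography}{99}
\bibitem{AHL} M.~Axenovich, J.~P.~Hutchinson and M.~A.~Lastrina, List precoloring extension in planar graphs, Discrete Math. 311 (2011), 1046--1056.
\bibitem{BL} A.~Bernshteyn and E.~Lee, Weak degeneracy of graphs, J. Graph Theory 103 (2023), 607--634.
\bibitem{BMS} T.~B\"ohme, B.~Mohar and M.~Stiebitz, Dirac's map-color theorem for choosability, J. Graph Theory 32 (1999), 327--339.
\bibitem{DLM} Z.~Dvo\v r\'ak, B.~Lidick\'y and B.~Mohar, 5-choosability of graphs with crossings far apart, J. Combin. Theory Ser. B 123 (2017), 54--96.
\bibitem{DLMP} Z.~Dvo\v r\'ak, B.~Lidick\'y, B.~Mohar and L.~Postle, 5-list-coloring planar graphs with distant precolored vertices, J. Combin. Theory Ser. B 122 (2017), 311--352.
\bibitem{DP} Z.~Dvo\v r\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018), 38--54.
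\bibitem{Nev} J.~Nevin, Some extensions of Thomassen's theorem to longer paths, arXiv:2207.12128.
\bibitem{Pos} L.~Postle, 5-list-coloring graphs on surfaces, Ph.D. dissertation, Georgia Institute of Technology, 2012.
\bibitem{PSR} L.~Postle and E.~Smith-Roberge, Hyperbolicity theorems for correspondence colouring, arXiv:2303.16997.
\bibitem{PT1} L.~Postle and R.~Thomas, Five-list-coloring graphs on surfaces I. Two lists of size two in planar graphs, J. Combin. Theory Ser. B 111 (2015), 234--241.
\bibitem{PT3} L.~Postle and R.~Thomas, Five-list-coloring graphs on surfaces III. One list of size one and one list of size two, J. Combin. Theory Ser. B 128 (2018), 1--16.
\bibitem{PTH} L.~Postle and R.~Thomas, Hyperbolic families and coloring graphs on surfaces, Trans. Amer. Math. Soc. Ser. B 5 (2018), 167--221.
\bibitem{Th94} C.~Thomassen, Every planar graph is 5-choosable, J. Combin. Theory Ser. B 62 (1994), 180--181.
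\bibitem{Th97} C.~Thomassen, Color-critical graphs on a fixed surface, J. Combin. Theory Ser. B 70 (1997), 67--100.
\end{thebibliography}

\end{document}
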